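\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CP{{\overline{\mathbb{CP}}{}^2}}
\def\spc{{\mathrm{spin^c}}}
\def\lk{{\mathrm{lk}}}

\begin{document}

\title{On alternating links and closed 3-braids with unlinking number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link with unlinking number one has an unlinking crossing in
each of its alternating diagrams, and in each of its 3-braid diagrams in
Murasugi normal form. The first statement extends McCoy's theorem from knots
to links, and the second settles a conjecture of Greene. We also show that
if one crossing change splits a non-split alternating link, then every
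alternating diagram contains a splitting crossing. The proofs use Heegaard
Floer correction terms to bound the $\ell^1$-norm of a vector in the dual of
the Goeritz lattice.
\end{abstract}
\maketitle

\section{Introduction.}

The unlinking number $u(L)$ of a link $L\subset S^3$ counts the fewest
crossing changes that turn $L$ into an unlink. The changes may take place in
any diagram, so even the condition $u(L)=1$ is hard to test. Kohn conjectured
that it can always be seen in a diagram with the least number of crossings
\cite[Conjecture 12]{Kohn}.

Kanenobu and Murakami had treated two-bridge knots \cite{KM}, and Kohn
treated two-bridge links. Building on work of Ozsv\'ath and Szab\'o
\cite{OSunknotting}, Greene proved that an alternating 3-braid knot with
$u=1$ has an unknotting crossing in every alternating diagram
\cite[Theorem 1.3]{G}. McCoy later removed the hypothesis on the braid index.

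\begin{thm}[{\cite[Theorem 1]{Mc}}]\label{t: mccoy}
Every alternating diagram of a knot with unknotting number one contains an
unknotting crossing.
\end{thm}

Two problems remained. The first is the case of alternating links, for which
the relevant surgery takes place in $S^1\times S^2$ rather than $S^3$.
Besides Kohn's theorem, there is a recent result of McCoy and Park for
special alternating links whose unlinking number equals the signature bound
\cite{MP}. The second is the case of non-alternating 3-braids. Every 3-braid
is conjugate to a normal form $h^kw$, where $h$ is the full twist (see
Subsection \ref{ss: braids}). Greene conjectured that a 3-braid knot with
$u=1$ has $|k|\le1$ and has an unknotting crossing in its normal form
\cite[Conjecture 7.1]{G}. We solve both problems.

\begin{thm}\label{t: main}
Let $L$ be a link, with any number of components, such that $u(L)=1$. Let $D$
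be a diagram of $L$ which is either
\begin{enumerate}
\item[(a)] alternating, or
\item[(b)] the closure of a 3-braid $h^kw$ in normal form.
\end{enumerate}
Then $D$ contains an unlinking crossing. In case (b), moreover, $|k|\le 1$.
\end{thm}

For knots, part (a) is Theorem \ref{t: mccoy}, which we quote and do not
reprove. For links it comes from a more general result, in which the crossing
change may produce an arbitrary split link. Regard the white graph of a
connected alternating diagram as a network of unit resistors. For a crossing
$e$, let $\pi(e)$ be the vector of edge currents that results when a unit
current enters at one end of the edge $e$ and leaves at the other. Write
$|\cdot|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell^1$-norm.

\begin{thm}\label{t: split}
Let $D$ be a connected alternating diagram of a link $L$ with branched
double-cover $\Sigma(L)$. The following are equivalent.
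\begin{enumerate}
\item A crossing change in some diagram turns $L$ into a split link.
\item Surgery on some knot in $\Sigma(L)$, along a slope at distance two from
the meridian, yields a manifold containing a non-separating sphere.
\item Some crossing $e$ of $D$ satisfies $|\pi(e)|^2=1/2$ and
$\|\pi(e)\|_1<2$.
\item Changing some crossing of $D$ yields a split union of two alternating
links.
\end{enumerate}
\end{thm}

Lackenby has conjectured that every splitting crossing change on an
alternating link is equivalent to one in an alternating diagram
\cite[Conjecture 12.2]{La}. Theorem \ref{t: split} supplies the crossing that
this conjecture predicts, though not the equivalence.

\subsection{Methodology.}
As in \cite{G,Mc,OSunknotting}, we start from the Montesinos trick
\cite{Monty}: a crossing change alters $\Sigma(L)$ by a distance two surgery
on a knot. Greene and McCoy extract a lattice embedding from this surgery and
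then analyze it. We retain only one class $a\in H^2(\Sigma(L))$, together
with the largest amount $N(a)$ by which translation by $a$ changes a
correction term. Ni and Wu showed that $N(a)$ gives a lower bound for the
rational genus of a knot dual to $a$ \cite{NWgenus}. Their theorem motivates
our use of $N(a)$, although we do not apply it.

The surgery forces $N(a)<3/2$. On the other hand, the Goeritz lattice lies in
the Euclidean space with one coordinate for each crossing, and a shortest
representative $\xi$ of $a$ in its dual satisfies
\[ |\xi|^2\le N(a)\quad\text{and}\quad \|\xi\|_1-|\xi|^2\le N(a). \]
Together with the linking form, these estimates give $\|\xi\|_1<2$. An
integrality argument then shows that $\xi$ comes from a single crossing. The
estimates do not depend on the orientation of $\Sigma(L)$, and they do not
require it to be an L-space. This is what lets us treat all 3-braids.

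\subsection{Organization.}
Section \ref{s: background} gives surgery presentations for the branched
double-covers in question. Section \ref{s: HF} proves the upper bounds on
$N(a)$, and Section \ref{s: criterion} converts them into a criterion that
locates a crossing. We prove Theorems \ref{t: split} and \ref{t: main}(a) in
Section \ref{s: alt}, and Theorem \ref{t: main}(b) in Section \ref{s: braid}.
Section \ref{s: conc} records what remains open.

\section{Closed 3-braids and the Goeritz lattice.}\label{s: background}

\subsection{Closed 3-braids.}\label{ss: braids}
Put $h=(\sigma_1\sigma_2)^3\in B_3$, and spell $h^{-1}$ as
$(\sigma_2^{-1}\sigma_1^{-1})^3$. By \cite[Proposition 2.1]{Mu}, each 3-braid
is conjugate to a {\em normal form} $h^kw$, where $k\in\Z$ and either
\[ w=\sigma_1^{-a_1}\sigma_2^{b_1}\cdots\sigma_1^{-a_m}\sigma_2^{b_m},
\qquad m,a_i,b_i\ge1, \]
or $w$ is one of $1$, $\sigma_1\sigma_2$, $(\sigma_1\sigma_2)^2$,
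$\sigma_1\sigma_2\sigma_1$, $\sigma_1^{-j}$, $\sigma_2^j$ with $j\ge1$. Call
the first kind {\em generic}, and put $q=\sum a_i$ and $r=\sum b_i$. The
closure $L$ of a generic normal form has signature
\begin{equation}\label{e: sig}
\sigma(L)=-4k+q-r
\end{equation}
by \cite{E}. The non-generic knots are the torus knots $T(3,n)$, and these
have $|\sigma|\ge6$ once $|n|\ge4$. A crossing change alters the signature by
at most $2$.

Recall that $H_1(\Sigma(L))\cong\mathrm{coker}(B-I)$, where $B$ is the image
of the braid under the homomorphism
\[ \sigma_1^{-1}\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h\mapsto-I. \]
A generic word $w$ has trace at least $3$, with equality only for
$\sigma_1^{-1}\sigma_2$. In the generic case, therefore,
$\det L=\mathrm{tr}(w)-2(-1)^k>0$.

\begin{lem}\label{l: braids}
Let $L$ be the closure of a normal form $h^kw$.
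\begin{enumerate}
\item If $L$ is a knot, $\det L=1$, and $|\sigma(L)|\le4$, then $L$ is
trivial.
\item If $L$ has two components, $|\lk(L)|\le2$, and
$H_1(\Sigma(L))\cong\Z$, then $L$ is trivial.
\item If $u(L)=1$ and $h^kw$ is not generic, then $|k|\le1$, and either the
diagram is alternating or its first crossing is an unlinking crossing.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for torus knots. In the generic case, $\det L=1$ forces $k$
to be even and $w=\sigma_1^{-1}\sigma_2$. Then \eqref{e: sig} gives $k=0$.

(2) Generic forms and the forms $h^k\sigma_1\sigma_2\sigma_1$ have non-zero
determinant. Hence $w=\sigma_1^{-j}$ or $\sigma_2^j$ with $j$ odd, and
$\lk(L)=2k$. If $k=\pm1$, then $\det L=4$. So $k=0$ and
$H_1(\Sigma(L))\cong\Z\oplus\Z/j$, whence $j=1$.

(3) The absolute values of the pairwise linking numbers of $L$ sum to at most
one. If $w$ is $1$, $\sigma_1^{-j}$, or $\sigma_2^j$, then one component has
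total linking number $2k$ with the others. Thus $k=0$ and the diagram is
alternating. If $w=\sigma_1\sigma_2\sigma_1$, then $\lk(L)=2k+1$. In the
remaining cases $L$ is a torus knot, hence a trefoil. This leaves the words
\[ \sigma_1\sigma_2\sigma_1,\quad h^{-1}\sigma_1\sigma_2\sigma_1,\quad
(\sigma_1\sigma_2)^2,\quad h^{-1}\sigma_1\sigma_2. \]
Inverting the first letter gives conjugates of $\sigma_2$, $\sigma_1^{-1}$,
$\sigma_1\sigma_2$, and $(\sigma_1\sigma_2)^{-1}$, respectively. All four
have trivial closure.
\end{proof}

\subsection{Surgery presentations.}

\begin{defin}
Let $E$ be a finite set and $A$ an $r\times E$ integer matrix of rank $r$. We
say that $A$ {\em presents} a 3-manifold $Y$ if $Y$ is surgery on a link
$U\cup c\subset S^3$, where $U=U_1\cup\dots\cup U_r$ is a $0$-framed unlink,
$c=\bigcup_{e\in E}c_e$ is a $(+1)$-framed unlink, and
$A_{ie}=\lk(U_i,c_e)$.
\end{defin}

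\begin{lem}\label{l: present}
In each case below, the matrix $A$ presents $\Sigma(L)$ with one of its
orientations. Changing a crossing $e\in E$ corresponds to changing the
framing of $c_e$ to $-1$.
\begin{enumerate}
\item $L$ has a connected alternating diagram, $E$ is its set of crossings,
and $A$ is the oriented incidence matrix of its white graph, with the row of
one root vertex deleted.
\item $L$ is the closure of a generic $h^kw$ with $k<0$, and $E$ is the set
of letters of $w$. For $x\in\R^r$, put $x_{r+1}=(-1)^kx_1$. The vector $A^Tx$
has entry $x_i-x_{i+1}$ at the $i^{th}$ letter $\sigma_2$ (a {\em rim}
entry), and entry $x_i$ at each letter $\sigma_1^{-1}$ which is preceded by
exactly $i-1$ letters $\sigma_2$ (a {\em spoke} entry).
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard surgery description of the branched double-cover of a
connected diagram (see \cite{Gtree,OSdouble}). Let $\mu(e)=\pm1$ be the
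incidence number of the crossing $e$, with $\mu\equiv1$ on an alternating
diagram. Draw a small $0$-framed planar circle $U_v$ around each non-root
vertex $v$ of the white graph. For each edge $e$, let $c_e$ be the boundary
of a thin vertical strip along $e$ which is pierced by $U_v$ at each non-root
end $v$, and give it framing $\mu(e)$. Surgery on $U$ gives the double-cover
of the unlink that bounds the white regions, and surgery on $c_e$ restores
the crossing $e$. The strips are disjoint, so $c$ is an unlink. This proves
(1).

For a closed 3-braid, take the white graph in which the letters
$\sigma_2^{\pm1}$ form a cycle and the letters $\sigma_1^{\pm1}$ join this
cycle to the root. Here $\mu=1$ on $\sigma_1^{-1}$ and $\sigma_2$. In case
(2), rewrite $h^k$ as $(\sigma_2^{-1}\sigma_1^{-2})^{2|k|}$. This subword
occupies a path $v_0,\dots,v_{2|k|}$ in the cycle, and its ends are distinct
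since $r\ge1$. Blow down the circles $c_e$ of this subword. The circles
$U_{v_i}$ become a linear chain of unknots with framings $1,0,\dots,0,-1$ and
equal consecutive linking numbers. The chain is split from the rest of $U$.

Slide $U_{v_0}$ over $U_{v_2}$, by a handle subtraction, to free it from
$U_{v_1}$. Then cancel $U_{v_2}$ against its $0$-framed meridian $U_{v_1}$.
This shortens the chain by two and does not move the remaining $c_e$. After
$|k|$ such steps, with alternating signs, the chain has become one $0$-framed
unknot, still split from the rest of $U$. Its linking numbers with the
remaining $c_e$ are those of $U_{v_0}+(-1)^kU_{v_{2|k|}}$. This proves (2).
\end{proof}

Blowing down $c$ in case (2) gives a surgery on a twisted chain link, as in
\cite{Si}.

\subsection{The Goeritz lattice.}
Suppose that $A$ presents $Y$. Put $C=A^T\Z^r\subset\Z^E$, and let
\[ C^*=\{\xi\in C\otimes\R : A\xi\in\Z^r\} \]
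be its dual. Let $\pi:\R^E\to C\otimes\R$ be the orthogonal projection, and
identify $e\in E$ with a basis vector of $\Z^E$. For a graph, Kirchhoff's
laws show that $\pi(e)$ is the current described in the Introduction.

Blowing down $c$ exhibits $Y$ as the boundary of a 2-handlebody $X$ with
intersection form $-AA^T$. Thus $H^2(X)=C^*$ and $H^2(Y)=C^*/C$. Up to sign,
the self-linking of $[\xi]$ is $|\xi|^2$ modulo $1$.

\begin{lem}\label{l: change}
In the setting of Lemma \ref{l: present}, let $L_e$ be the result of changing
$e\in E$, and put $\xi=\pi(e)$. Then
$\det L_e=\bigl|1-2|\xi|^2\bigr|\det L$. If $|\xi|^2=1/2$ and $[\xi]$ has
order $n$, then $H_1(\Sigma(L_e))\cong\Z\oplus T$ with $|T|=2\det L/n^2$.
\end{lem}

\begin{proof}
The group $H_1(\Sigma(L_e))$ is the cokernel of the form
$\langle x,y\rangle-2\langle x,\xi\rangle\langle y,\xi\rangle$ on $C$. This
gives the determinant. When $|\xi|^2=1/2$, the form is the inner product of
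the projections of $x$ and $y$ to $\xi^\perp$. If $t\xi\in C$, then
$t/2=\langle t\xi,\xi\rangle$ is an integer, so the radical $C\cap\R\xi$ is
generated by $n\xi$. The projected lattice therefore has discriminant
$\det L/|n\xi|^2$.
\end{proof}

\section{Correction terms and distance two surgeries.}\label{s: HF}

\subsection{Small classes.}
We use the following facts from \cite{OSgrading}. The correction term
$d(Y,\s)$ of a rational homology sphere is invariant under conjugation of
$\s$, and it changes sign with the orientation of $Y$. It vanishes if $\s$
extends over a rational homology ball. Let $W:Y\to Y'$ be a negative-definite
cobordism between rational homology spheres; we always assume $b_1(W)=0$. For
a $\spc$ structure $\t$ on $W$, the {\em defect}
\[ d(Y',\t|Y')-d(Y,\t|Y)-\frac{c_1(\t)^2+b_2(W)}4 \]
is a non-negative even integer. Call $\t$ {\em sharp} if its defect is zero.
We apply this to manifolds with fewer boundary components by removing balls.
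Defects add under composition of cobordisms, so a sharp structure on a
composite is sharp on both pieces.

For $a\in H^2(Y)$, put
\[ N(a)=\max_\s\,\bigl(d(Y,\s)-d(Y,\s+a)\bigr). \]
By conjugation invariance, $N(a)=\max_\s|d(Y,\s)-d(Y,\s+a)|$. Hence $N(a)$
depends neither on the sign of $a$ nor on the orientation of $Y$. The
reduction of $d$ modulo $2$ is a quadratic refinement of the linking form:
\begin{equation}\label{e: lk}
d(Y,\s+2a)-2d(Y,\s+a)+d(Y,\s)\equiv\pm2\,\lk(a,a)\pmod 2.
\end{equation}

\begin{defin}
Let $0<\rho\le1/2$. A class $a$ is {\em $\rho$-small} if
$\lk(a,a)\equiv\pm\rho\pmod1$ and $N(a)<1+\rho$.
\end{defin}

\subsection{Surgery from the three-sphere.}
A knot $\kappa\subset S^3$ has integer invariants $V_j\ge0$ with
$V_j-V_{j+1}\in\{0,1\}$ \cite{NW,Ra}. Label the $\spc$ structures on
$S^3_{P/Q}(\kappa)$ affinely by $\Z/P$, as in \cite{OSrational}. Conjugation
is then $i\mapsto Q-1-i$. For $P,Q>0$ and $0\le i<P$, Ni and Wu
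\cite[Proposition 1.6]{NW} prove that
\begin{equation}\label{e: NW}
d(S^3_{P/Q}(\kappa),i)=d(S^3_{P/Q}(O),i)
-2\max\{V_{\lfloor i/Q\rfloor},V_{\lfloor(P+Q-1-i)/Q\rfloor}\},
\end{equation}
where $O$ is the unknot. The lens space terms are given by
\cite[Proposition 4.8]{OSgrading}.

\begin{prop}\label{p: knot}
Let $P=2p+1\ge3$, and suppose that $Y=S^3_{P/2}(\kappa)$ bounds a
negative-definite 4-manifold. Then $H^2(Y)$ contains a $(p/P)$-small class,
and $|d(Y,\s)|\le1/2$ for the self-conjugate structure $\s$.
\end{prop}

\begin{proof}
We first show that $V_j=0$ for some $j$ with $0\le 2j\le p-1$, by the
argument of \cite{G,Gcable}. Put $n=p+1$. The manifold $Y$ bounds the
positive-definite trace of $n$-surgery on $\kappa$ and $2$-surgery on a
meridian. Reverse its orientation and glue it to the given 4-manifold. By
Donaldson's theorem \cite{D}, the result has intersection lattice $-\Z^l$. It
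contains the reversed trace of $n$-surgery on $\kappa$, whose generator is a
vector $z$ with $|z|^2=n\ge2$. Hence $\|z\|_1=n-2j$ for an integer $j$ with
$0\le2j\le n-2$.

Choose a vector in $\{\pm1\}^l$ which pairs with $z$ to $\|z\|_1$. It is the
Chern class of a sharp structure, whose restriction to the reversed trace is
again sharp. Therefore
\[ d(S^3_n(\kappa),j)=\frac{(n-2j)^2-n}{4n}=d(S^3_n(O),j), \]
and \eqref{e: NW} gives $V_j=0$.

Now put $v_i=V_{\lfloor\min(i,P+1-i)/2\rfloor}$. For $0\le i\le P$, formula
\eqref{e: NW} reads
\[ d(Y,i)=\frac{(i-p-1)^2}{2P}-\frac{1+(-1)^i}4-2v_i. \]
The self-conjugate label is $p+1$, and $v_{p+1}=0$. Thus
$d(Y,p+1)\in\{0,-1/2\}$. For $0\le i<P$ we obtain
\begin{equation}\label{e: step}
d(Y,i+1)-d(Y,i)=\frac iP-\frac{1-(-1)^i}2+2(v_i-v_{i+1}).
\end{equation}
If $v_i\le v_{i+1}$, this is less than $1$. Otherwise $i$ is odd,
$i\le2j-1\le p-2$, and the value is $1+i/P$. So the class $a$ which
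translates the labels by one has $N(a)<1+p/P$. By \eqref{e: step}, the second
difference of $d$ at $i=0$ is congruent to $1/P-1=-2p/P$ modulo $2$. Hence
$\lk(a,a)\equiv\pm p/P$ by \eqref{e: lk}.
\end{proof}

\subsection{Surgery to a manifold with a non-separating sphere.}
For a knot in a lens space, such a surgery forces a planar rational Seifert
surface; see \cite{GLL}. The next result gives the corresponding bound on
$N(a)$ in every rational homology sphere.

\begin{prop}\label{p: sphere}
Let $\kappa$ be a knot in a rational homology sphere $Y$. Suppose that
surgery on $\kappa$ along a slope $\lambda$ at distance two from the meridian
yields a manifold $Y'$ containing a non-separating sphere. Then
$a=PD[\kappa]$ is $\frac12$-small.

If $Y'=S^1\times S^2$, then in addition the order $n$ of $a$ satisfies
$n^2=2|H_1(Y)|$, and $|d(Y,\s)|=1/4$ for each self-conjugate $\s$.
\end{prop}

\begin{proof}
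Let $M$ be the exterior of $\kappa$ and $\alpha$ its meridian. Since
$b_1(Y')>0$, the slope $\lambda$ is the rational longitude. The classes
$\alpha$ and $\lambda$ agree modulo $2$, and $\gamma=(\alpha-\lambda)/2$ is a
slope at distance one from both. It is a longitude of $\kappa$ which is
rationally homologous in $M$ to $\alpha/2$. Hence $\lk(a,a)\equiv1/2$.

Let $K$ be the core of the filling in the rational homology sphere
$Y_\infty=M(\gamma)$. Take $\lambda$ as its $0$-framing. Then $\alpha$ is the
framing $\pm2$. Replacing $\lambda$ by $-\lambda$ in the definition of
$\gamma$ reverses this sign, so we may assume that it is $-2$. For $j=0,1,2$,
let $W_j:Y_\infty\to Y_j$ be the trace of $(-j)$-surgery on $K$. Thus
$Y_0=Y'$ and $Y_2=Y$.

The core of the handle determines a generator $S_j$ of $H_2(W_j;\Q)$, with
$S_j^2=-j$. For a $\spc$ structure $\t$ on $W_j$, put
$\nu(\t)=\langle c_1(\t),S_j\rangle\in\Q$. When $j>0$ we have
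$c_1(\t)^2=-\nu(\t)^2/j$. We need three homological facts.
\begin{enumerate}
\item[(i)] The extensions to $W_j$ of a structure on $Y_\infty$ form an orbit
of the class dual to the cocore. So $\nu$ maps them bijectively onto a coset
of $2\Z$. For $j=2$, this class restricts to $\pm a$ on $Y$.
\item[(ii)] For $j>0$, the extensions of a structure on $Y_j$ form an orbit
of the class dual to the core. So $\nu$ maps them bijectively onto a coset of
$2j\Z$.
\item[(iii)] Attaching a handle to $W_{j+1}$ along a $(-1)$-framed meridian
of $K$ gives $W_j\#\CP$, where $S_{j+1}$ is the sum of $S_j$ and an
exceptional class. So the cosets in (i) for $j$ and $j+1$ differ by $1$.
\end{enumerate}

{\em 1. Every structure on $W_1$ with $|\nu|\le1$ is sharp.}
Choose a curve in $M$ which meets the non-separating sphere in $Y_0$ once.
Use it to twist Heegaard Floer homology over the Novikov field $\Lambda$. Ai
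and Peters show that the twisted group $\underline{HF}^+(Y_0)$ vanishes, and
that the twisted groups of $Y_\infty,Y_1,Y_0$ and the cobordism maps between
them form an exact triangle \cite[Proposition 2.2 and Theorem 3.1]{AP}.
Twisting does not affect the group of a rational homology sphere. Hence $W_1$
induces a $U$-equivariant isomorphism\footnote{We take correction terms over
the ground field of $\Lambda$ here. Sections \ref{s: criterion}--\ref{s: braid}
work over any field.}
\[ F=\sum_\t F_\t:HF^+(Y_\infty)\otimes\Lambda\to HF^+(Y_1)\otimes\Lambda, \]
where $F_\t$ has degree $(1-\nu(\t)^2)/4$.

It restricts to an isomorphism between the subspaces
$\ker U\cap\bigcap_l\mathrm{im}\,U^l$. Each of these has one basis element
for each $\spc$ structure, lying in the degree given by the correction term.
A matrix entry of $F$ in these bases can be non-zero only if a sharp
structure on $W_1$ joins the two structures involved. The determinant is
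non-zero. Hence there is a set $\mathcal P$ of sharp structures on $W_1$
which restricts bijectively to the $\spc$ structures on each end.

By (i) and (ii), the set $\mathcal P'=\{\t:-1<\nu(\t)\le1\}$ also restricts
bijectively to each end. The correction terms therefore contribute equally to
the total defects of $\mathcal P$ and $\mathcal P'$. Each member of
$\mathcal P'$ minimizes $\nu^2$ among the structures with the same
restriction to $Y_\infty$. So the total defect of $\mathcal P'$ is at most
that of $\mathcal P$, which is zero. Thus each member of $\mathcal P'$ is
sharp. The case $\nu=-1$ follows by conjugation.

{\em 2. Every structure $\t$ on $W_2$ with $|\nu(\t)|\le2$ is sharp.}
Choose $\epsilon=\pm1$ with $|\nu(\t)-\epsilon|\le1$. By (i) and (iii),
$\t|Y_\infty$ extends to a structure on $W_1$ with $\nu=\nu(\t)-\epsilon$.
This structure is sharp by Step 1. So is its extension to $W_1\#\CP$ whose
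Chern class takes the value $\epsilon$ on the exceptional class. By (i), the
latter restricts to $\t$ on $W_2$.

{\em 3. The bound on $N(a)$.}
By (ii), a given structure $\s$ on $Y$ has an extension $\t$ to $W_2$ with
$-2\le\nu<2$, where $\nu=\nu(\t)$. Fix the sign of $a$ so that, by (i),
$\s+a$ has an extension with value $\nu+2$ and the same restriction to
$Y_\infty$. The first extension has defect zero, and the second has
non-negative defect. Therefore
\[ d(Y,\s)-d(Y,\s+a)\le\frac{(\nu+2)^2-\nu^2}8=\frac{\nu+1}2<\frac32. \]

{\em 4. The case $Y'=S^1\times S^2$.}
Let $m$ be the winding number of the dual knot in $Y'$. Then $Y$ is surgery
on a $0$-framed unknot and a knot with half-integer coefficient which links
it $m$ times. So $|H_1(Y)|=2m^2$. The punctured sphere generates
$H_2(M,\partial M)$. Its boundary $\pm m\lambda$ is homologous to
$\pm2m\kappa$ in a neighborhood of $\kappa$, so $n=2m$.

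If $\s$ is self-conjugate, its coset in (ii) is closed under negation. The
sharp extension $\t$ of Step 3 then has $\nu\in\{-2,0\}$, so
$d(Y,\s)=d(Y_\infty,\t|Y_\infty)\pm1/4$. By (iii), $\t|Y_\infty$ extends over
$W_0$ with $\nu=0$. This extension is torsion on $S^1\times S^2$, so it
extends over the rational homology ball $W_0\cup(S^1\times B^3)$. Hence
$d(Y_\infty,\t|Y_\infty)=0$.
\end{proof}

\section{A criterion for locating a crossing.}\label{s: criterion}

\subsection{Sharp vectors.}
Suppose that $A$ presents $Y=\partial X$. The $\spc$ structures on $X$
correspond to the characteristic vectors $\chi\in C^*$. Write $[\chi]$ for
the restriction to $Y$, so that $[\chi+2\xi]=[\chi]+[\xi]$. We have
\begin{equation}\label{e: bound}
d(Y,[\chi])\ge\frac{r-|\chi|^2}4,
\end{equation}
with equality exactly when $\chi$ is sharp. Applying \eqref{e: bound} to
$\chi-2\xi$ gives
\begin{equation}\label{e: key}
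\langle\chi,\xi\rangle-|\xi|^2\le N([\xi])
\quad\text{for all sharp $\chi$ and all $\xi\in C^*$.}
\end{equation}
As in \cite{G,Gmutation,GJ}, we find sharp vectors at the vertices of a cube.

\begin{lem}\label{l: cube}
Both $Y$ and $-Y$ bound negative-definite 4-manifolds, and $\pi(\epsilon)$ is
sharp for every $\epsilon\in\{\pm1\}^E$.
\end{lem}

\begin{proof}
Add a $0$-framed meridian to each $c_e$. After we blow down $c$, these
meridians form a $(-1)$-framed unlink $c'$. Blowing down $c'$ in turn
restores the $0$-framed unlink $U$, whose trace embeds in $S^4$. Thus $X$,
together with handles along $c'$, embeds in $\#^E\CP$. The handles along $c'$
give an orthonormal basis for the negative of the intersection form. Up to an
overall sign, the handles of $X$ pair with this basis by the matrix $A$. So
the embedding induces the inclusion $C\subset\Z^E$.

The complement of $X$ is negative-definite with boundary $-Y$. Each
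$\epsilon$ defines a sharp structure on $\#^E\CP$, and its restriction to $X$
is $\pi(\epsilon)$.
\end{proof}

In particular, for each $\xi\in C^*$ there is a sharp $\chi$ with
$\langle\chi,\xi\rangle=\|\xi\|_1$.

\subsection{The criterion.}

\begin{thm}\label{t: criterion}
Suppose that $A$ presents $Y$, and let $\xi\in C^*$ be a shortest
representative of a $\rho$-small class. Assume that
\begin{enumerate}
\item[(I)] some sharp $\chi$ satisfies $2|\xi|^2\le\langle\chi,\xi\rangle$;
and
\item[(II)] if $z\in\R^E$ is supported on linearly independent columns of
$A$, $Az\in\Z^r$, and $\|z\|_1<2$, then $z\in\Z^E$.
\end{enumerate}
Then $|\xi|^2\in\{\rho,1-\rho\}$, $\|\xi\|_1<2$, and $\xi=\pm\pi(e)$ for some
$e\in E$.
\end{thm}

\begin{proof}
By (I) and \eqref{e: key}, we have $|\xi|^2\le N([\xi])<1+\rho$. Since
$|\xi|^2\equiv\pm\rho\pmod1$, it follows that $|\xi|^2\in\{\rho,1-\rho\}$.
Lemma \ref{l: cube} and \eqref{e: key} now give
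\[ \|\xi\|_1\le N([\xi])+|\xi|^2<(1+\rho)+(1-\rho)=2. \]

Among the solutions of $Az=A\xi$ with least $\ell^1$-norm, choose $z$ with
minimal support. Suppose that a non-zero vector of $\ker A$ were supported
within the support of $z$. The norm would be locally linear, hence constant,
in that direction. We could then move $z$ until a coordinate vanished,
contrary to its choice. So the columns supporting $z$ are independent. As
$\|z\|_1\le\|\xi\|_1<2$, condition (II) shows that $z$ is integral. Since
$\pi(z)=\xi\ne0$, we conclude that $z=\pm e$ for some $e\in E$.
\end{proof}

\subsection{Examples.}
The Whitehead link has a white graph which is a triangle with two doubled
edges. For the fifth edge $e$, the entries of $\pi(e)$ are
$\frac12,\frac14,\frac14,\frac14,\frac14$, up to sign. Thus
$|\pi(e)|^2=1/2$ and $\|\pi(e)\|_1=3/2$.

Up to reflection, the non-alternating knot $8_{20}$ is the closure of
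$h^{-1}\sigma_1^{-1}\sigma_2^5$, and its determinant is $9$. For the spoke
$e$, the vector $\pi(e)$ has one entry $5/9$ and five entries $\pm2/9$. Thus
$|\pi(e)|^2=5/9$ and $\|\pi(e)\|_1=5/3$. In both examples $e$ is an unlinking
crossing.

\section{Alternating links.}\label{s: alt}

Let $D$ be a connected alternating diagram, and take $A$ as in Lemma
\ref{l: present}(1).

\subsection{Finding the crossing.}

\begin{lem}\label{l: graph}
Conditions (I) and (II) hold for a shortest representative $\xi$ of any class
in $C^*/C$.
\end{lem}

\begin{proof}
Condition (II) holds because $A$ is totally unimodular. For (I), write $\xi$
as the coboundary of a real function $\phi$ on the vertices. For $y\in\R$,
let $v_y\in C$ be the coboundary of the indicator function of $\{\phi>y\}$.
Then $\int v_y\,dy=\xi$ and $\int|v_y|^2\,dy=\|\xi\|_1$. Since
$|\xi-v_y|\ge|\xi|$, we have $2\langle\xi,v_y\rangle\le|v_y|^2$. Integration
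gives $2|\xi|^2\le\|\xi\|_1$, and Lemma \ref{l: cube} applies.
\end{proof}

\subsection{Splitting the link.}
Let $G$ be a connected plane graph with an edge $e=vw$, and let $\phi$ be a
real function on its vertices with $\phi(v)=P>0$ and $\phi(w)=0$. Each edge
of $G-e$ carries a {\em current}, which flows from its higher end to its
lower end and equals the difference of the values of $\phi$. Call
$(G,e,\phi)$ {\em admissible} if these currents form a flow of value $P$ from
$v$ to $w$, and their sum $S$ satisfies $S<3P$.

In the language of \cite{BSST}, an admissible triple is a tiling of a square
by squares in which a horizontal or vertical line meets fewer than three
tiles on average. The reduction in the next proof is the untongue move of
Tsukamoto \cite{T}, which also appears in \cite{Mc}. Here the inequality
$S<3P$ is what makes the move available.

\begin{prop}\label{p: reduce}
Let $(G,e,\phi)$ be admissible. Give $e$ incidence number $-1$, and give all
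other edges incidence number $+1$. The link with this white graph is a split
union of two alternating links.
\end{prop}

\begin{proof}
We induct on the number of edges. The edge $e$ lies on a cycle, and no
current flows outside the block of $G$ that contains $e$. The other blocks
contribute alternating connected summands, which do not affect the
conclusion. So we may assume that $G$ has no loops or cut vertices.

By the maximum principle, $0\le\phi\le P$. Call $y\in(0,P)$ a {\em level} if
it is not a value of $\phi$. The edges of $G-e$ which cross a given level
carry total current $P$. We make three observations.
\begin{enumerate}
\item[(i)] Some level is crossed by at most two edges of $G-e$. Indeed, the
integral over $y$ of the number of such edges is $S<3P$.
\item[(ii)] Some descending path from $v$ to $w$ in $G-e$ has at most two
edges. Indeed, the flow is a sum of flows along such paths, with total weight
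$P$ and total weighted length $S$.
\item[(iii)] The currents on two distinct edges sum to at most $P$. Otherwise
the two edges would cross a common level, which would carry too much current.
\end{enumerate}

Suppose that some edge $f$ carries current $P$. By (iii), no other edge
carries any, so $f$ joins $v$ to $w$ and $G$ consists of $e$ and $f$. The
link is then the two-component unlink.

Otherwise, the level in (i) is crossed by exactly two edges, and the path in
(ii) has exactly two edges $f=vu$ and $f'=uw$. Exactly one of $f,f'$ crosses
this level $y$. After replacing $\phi$ by $P-\phi$ if necessary, we may
assume that it is $f$. Let $g\ne f'$ be the other edge which crosses $y$, and
let $a$ and $b$ be the currents on $f$ and $g$. Then $a+b=P$, so $f'$ carries
current $b$ and $\phi(u)=b$. Applying (iii) to $f'$ and $g$ gives $b\le a$.

{\em 1. We may assume that $v$ meets only $e$, $f$, and $g$.}
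The subgraph $T$ induced on $\{\phi>y\}$ is connected, by the maximum
principle. The edges leaving it are $e$ and $f$, at $v$, and $g$, at some
vertex $v'$. If $T=\{v\}$, there is nothing to do. Otherwise $v'\ne v$,
since $v$ is not a cut vertex. Then $T$ is a two-terminal network in series
with $g$, and a flype exchanges their order. Lower $\phi$ by $b$ on the moved
copy of $T$. All currents are unchanged, and now $g$ issues from the
trivalent vertex $v$. Its other end $x$ has $\phi(x)=P-b=a>0$, so $x\ne w$.
We allow $x=u$.

{\em 2. Removing two crossings.}
Perform a third Reidemeister move at $v$. It deletes $v,e,f,g$ and inserts a
triangle, which consists of a positive edge $xu$, a negative edge $uw$, and a
negative edge $e'=xw$. The negative edge $uw$ and the positive edge $f'$
bound two disks in the sphere. A flype across the disk which does not contain
$e'$ makes them bound a face. We then delete both by a second Reidemeister
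move.

This flype exchanges the two terminals of the network inside that disk. On
that network, replace $\phi$ by $\phi(u)+\phi(w)-\phi$. This preserves the
size of each current and the net flow from $u$ to $w$. Let $G'$ be the
resulting graph. It is connected, it has two fewer edges than $G$, and $e'$
is its only negative edge.

{\em 3. The triple $(G',e',\phi)$ is admissible.}
The edges $f$ and $f'$ delivered a net current $a-b$ to $u$, and the new edge
$xu$ delivers the same amount. The vertex $x$ emits this current, together
with the current $b$ which it used to receive from $g$. So $G'-e'$ carries a
flow of value $a=\phi(x)$ from $x$ to $w$. This also holds when $x=u$, in
which case $a=b$. The new sum of currents is
\[ S-a-2b+(a-b)=S-3b<3a. \]
The induction hypothesis applies to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: split}]
The branched double-cover of a split link contains a non-separating sphere,
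so the Montesinos trick gives $(1)\Rightarrow(2)$. Proposition
\ref{p: sphere}, Lemma \ref{l: graph}, and Theorem \ref{t: criterion} give
$(2)\Rightarrow(3)$.

Assume (3), and write $\xi=\pi(e)$ as the coboundary of $\phi$. Its entry at
$e$ is $\langle\xi,e\rangle=|\xi|^2=1/2$. Since $A\xi=Ae$, its other entries
form a flow of value $1/2$ between the ends of $e$. Their absolute values sum
to $\|\xi\|_1-1/2<3/2$. After adding a constant to $\phi$, we obtain an
admissible triple with $P=1/2$. Proposition \ref{p: reduce} gives (4), for
the same crossing $e$. Finally, $(4)\Rightarrow(1)$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}(a)]
Consider the sublinks of $L$ given by the connected pieces of $D$. An
unlinking crossing change alters at most one of them. That one has unlinking
number one, and the others are trivial. So we may assume that $D$ is
connected.

Now $\Sigma(L)$ is a rational homology sphere, and surgery on a knot in it
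has $b_1\le1$. Hence $L$ has at most two components. If $L$ is a knot, apply
Theorem \ref{t: mccoy}. Otherwise, Proposition \ref{p: sphere} gives a
$\frac12$-small class whose order $n$ satisfies $n^2=2\det L$. By the
preceding proof, this class is $\pm[\pi(e)]$ for a crossing $e$ such that
$L_e$ is a split union of alternating knots $K_1$ and $K_2$. Lemma
\ref{l: change} gives $H_1(\Sigma(L_e))\cong\Z$, so $\det K_1=\det K_2=1$.
The white graph of an alternating diagram of $K_i$ thus has just one spanning
tree, and all its crossings are nugatory. Hence $L_e$ is the unlink.
\end{proof}

\section{Closed 3-braids.}\label{s: braid}

Let $L$ be the closure of a normal form $h^kw$, and suppose that $u(L)=1$. By
Lemma \ref{l: braids}(3) and Theorem \ref{t: main}(a), we may assume that the
form is generic and $k\ne0$. Reflecting $L$ and exchanging the two generators
negates $k$ and swaps the letters $\sigma_1^{-1}$ and $\sigma_2$ of the
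cyclic word $w$. So we may assume that $k<0$. Let $Y=\pm\Sigma(L)$ be
presented by the matrix $A$ of Lemma \ref{l: present}(2).

We have $|\sigma(L)|\le2$. Since $\det L>0$, the link $L$ has at most two
components. If it is a knot, then $\det L=2p+1\ge3$ by Lemma
\ref{l: braids}(1). By the Montesinos trick and Lemma \ref{l: cube},
Proposition \ref{p: knot} applies to one of $\pm Y$. If $L$ has two
components, then Proposition \ref{p: sphere} applies with
$Y'=S^1\times S^2$. We obtain a $\rho$-small class $a$, where
$\rho=p/(2p+1)$ or $\rho=1/2$, respectively. In both cases,
\begin{equation}\label{e: spin}
|d(Y,\s)|\le1/2\quad\text{for each self-conjugate }\s.
\end{equation}

\subsection{The number of full twists.}

\begin{lem}\label{l: twist}
We have $k=-1$, and $\chi_0=A^T(1,\dots,1)^T$ is a sharp characteristic
vector.
\end{lem}

\begin{proof}
The spoke entries of $\chi_0$ equal $1$. Its rim entries vanish, apart from a
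single $2$ when $k$ is odd. The rim entries of any vector of $C$ have even
sum, so $\chi_0$ is characteristic. As $\chi_0\in C$, the structure
$[\chi_0]$ is self-conjugate. By \eqref{e: sig} and \eqref{e: bound},
\[ d(Y,[\chi_0])\ge\frac{r-|\chi_0|^2}4=
\begin{cases}-\sigma(L)/4-k,&k\text{ even};\\
-\sigma(L)/4-k-1,&k\text{ odd}.\end{cases} \]
For $k\le-2$ the right side is at least $3/2$, contrary to \eqref{e: spin}.
For $k=-1$ it is at least $-1/2$. The defect of $\chi_0$ is then an even
integer between $0$ and $1$, so it vanishes.
\end{proof}

Now \eqref{e: sig} gives $r=q+4-\sigma(L)\ge q+2\ge3$. If $r=3$, then
$w=\sigma_1^{-1}\sigma_2^3$. Changing its first letter gives
$h^{-1}\sigma_1\sigma_2^3$, which is conjugate to $(\sigma_1\sigma_2)^{-1}$
and closes to the unknot. From now on we assume that $r\ge4$.

\subsection{Finding the crossing.}

\begin{lem}\label{l: wheel}
Conditions (I) and (II) hold for a shortest representative $\xi$ of any class
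in $C^*/C$.
\end{lem}

\begin{proof}
Identify $\R^r$ with the space of sequences $(x_i)_{i\in\Z}$ which satisfy
$x_{i+r}=-x_i$.

Consider (II). Suppose first that the support of $z$ omits the $j^{th}$ rim
column. In the coordinates $x_{j+1},\dots,x_{j+r}$, the other columns form
the reduced incidence matrix of a graph. This is totally unimodular, so $z$
is integral. Otherwise the support consists of exactly the $r$ rim columns.
Then $z_i-z_{i-1}\in\Z$ for $1<i\le r$, and $z_1+z_r\in\Z$. So the $z_i$ all
lie in $\Z$ or all lie in $\frac12+\Z$. The second possibility gives
$\|z\|_1\ge r/2\ge2$, and is excluded.

For (I), we write $\xi$ as a positive combination of simple lattice vectors.
Let $I$ be an interval of at most $r$ integers. Let $v_I\in C$ be the image
under $A^T$ of the sequence which equals $1$ on $I$ and vanishes outside
$I+r\Z$. If $|I|<r$, then the entries of $v_I$ are $0$ and $\pm1$, so
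$|v_I|^2=\|v_I\|_1$. If $|I|=r$, then one entry is $\pm2$, and
$|v_I|^2=\|v_I\|_1+2$. In the latter case $v_I\equiv\chi_0\pmod{2C}$ and
$|v_I|=|\chi_0|$, so $v_I$ is sharp by Lemma \ref{l: twist}.

Write $\xi=A^Tx$. A {\em run} is a maximal interval on which $x$ is positive;
it has at most $r$ elements. Choose one run from each orbit under translation
by $2r$. For $i$ in a chosen run $[s,t]$, put
\[ \alpha_i=x_s+\sum_{s\le j<i}(x_{j+1}-x_j)^+,\qquad
\beta_i=\sum_{s\le j<i}(x_j-x_{j+1})^+, \]
where $y^+=\max(y,0)$. Both sequences are non-decreasing, and
$\alpha_i-\beta_i=x_i$. Hence each set
$I(y)=\{i\in[s,t]:\beta_i\le y<\alpha_i\}$ is an interval, possibly empty,
and
\[ \xi=\sum_{\text{runs}}\int v_{I(y)}\,dy. \]
The sequence $x$ strictly increases on entering $I(y)$, is positive on it,
and strictly decreases on leaving it. So each non-zero entry of $v_{I(y)}$
has the same sign as the corresponding entry of $\xi$. It follows that
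\[ \|\xi\|_1=\sum_{\text{runs}}\int\|v_{I(y)}\|_1\,dy. \]
Since $\xi$ is shortest, $2\langle\xi,v_{I(y)}\rangle\le|v_{I(y)}|^2$.
Integrating and summing gives
\[ 2|\xi|^2\le\|\xi\|_1+2m, \]
where $m$ is the total measure of the set of $y$ with $|I(y)|=r$.

If $m=0$, then (I) follows from Lemma \ref{l: cube}. If $m>0$, then there is
only one chosen run $[s,t]$, it has $r$ elements, and $m=\alpha_s-\beta_t$.
Let $R$ be the sum of the absolute values of the spoke entries of $\xi$. Then
\begin{align*}
\|\xi\|_1+2m
&=R+(x_s+x_t)+(\alpha_t-\alpha_s)+\beta_t+2(\alpha_s-\beta_t)\\
&=R+2(x_s+x_t)=\langle v_{[s,t]},\xi\rangle.
\end{align*}
So (I) holds with $\chi=v_{[s,t]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}(b)]
Lemmas \ref{l: braids}(3) and \ref{l: twist} show that $|k|\le1$. It remains
to find the crossing in the generic case with $k=-1$ and $r\ge4$. By Lemma
\ref{l: wheel} and Theorem \ref{t: criterion}, we have $a=\pm[\pi(e)]$ for a
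letter $e$ of $w$ with $|\pi(e)|^2\in\{\rho,1-\rho\}$. The link $L_e$ is
again a closed 3-braid.

If $L$ is a knot, then Lemma \ref{l: change} gives
$\det L_e=(1-2\rho)(2p+1)=1$. Also $|\sigma(L_e)|\le4$, so $L_e$ is trivial
by Lemma \ref{l: braids}(1).

If $L$ has two components, then the order $n$ of $a$ satisfies
$n^2=2\det L$, so $H_1(\Sigma(L_e))\cong\Z$ by Lemma \ref{l: change}. Also
$|\lk(L_e)|\le|\lk(L)|+1\le2$, so $L_e$ is trivial by Lemma
\ref{l: braids}(2).
\end{proof}

\section{Conclusion.}\label{s: conc}

\subsection{Equivalence of crossing changes.}
Our argument remembers only a homology class of the knot provided by the
Montesinos trick. It therefore does not show that a given crossing change is
equivalent to the one we find. In Theorem \ref{t: split}, it does not show
that the two resulting split links agree. Lackenby's conjecture calls for
control of the isotopy class of this knot.

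\subsection{Several crossing changes.}
A non-split alternating link with $\ell$ components has $u(L)\ge\ell-1$,
because each crossing change raises $b_1(\Sigma(L))$ by at most one. Theorem
\ref{t: main} answers the following question when $\ell=2$.

\begin{q}
Suppose that a non-split alternating link with $\ell$ components has
unlinking number $\ell-1$. Can it be unlinked by $\ell-1$ crossing changes in
each of its alternating diagrams?
\end{q}

The first step of Proposition \ref{p: sphere} does not carry over directly,
since we do not know that the intermediate links in an unlinking sequence are
split.

\end{document}
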